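\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\str}[1]{\mathcal{#1}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\restr}{\!\restriction\!}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Finite Realisations of Amalgamation Patterns:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Otto showed that every finite amalgamation pattern has a finite, fully
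symmetric realisation as a reduced product with an $N$-acyclic groupoid.
We give a short, self-contained proof, which includes the existence of the
groupoids. The inductive constructions used so far are replaced by a single
group presentation, in which any $k$ generators obey the laws of involutions
on $n_k$ points, for a fast growing sequence $(n_k)$. To see that this group
acts on a given set it is enough to inspect orbits. Two kinds of actions,
on chains of cosets and on two copies of a subgroup, supply everything that
is needed. The acyclicity and universality of the realisations, and the
existence of finite $F$-inverse covers, follow with little extra work.
\end{abstract}

\noindent
Mathematics subject classification: 20L05, 05C65, 20F05, 20M18.

\tableofcontents

\section{Introduction}

An amalgamation pattern lists finitely many finite structures and prescribes,
by partial isomorphisms, how copies of them are to overlap. A realisation is
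a structure covered by such copies, in which each copy has all the prescribed
overlaps and each overlap is accounted for by one chain of prescribed ones.
Gluing along a tree gives a realisation, but usually an infinite one. The main
theorem of Otto's paper~\cite[Theorem~4.2]{Amalg} says that there are finite
realisations which retain all symmetries of the pattern. They are reduced
products with finite groupoids, and the groupoids can be taken $N$-acyclic,
that is, free of coset cycles of length at most~$N$. We prove this anew as
Theorem~\ref{main}. The proof uses no outside result.

The difficulty lies in the groupoids, which~\cite{Amalg} imports from the
companion paper~\cite{Acyc}. For groups, $N$-acyclicity had been achieved
in~\cite{JACM}; related groups with many retractions occur in
\cite{JS,ABJLMS}. In a groupoid the generators are the edges of a graph and
only walks can be evaluated. Deleting a generator from a walk does not leave
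a walk, so the retractions that help with groups are not available.
The solution in~\cite{Acyc} is an induction on the size of sets of generators,
in which a group is unfolded repeatedly and each unfolding must be shown to
preserve the subgroups already dealt with. Auinger, Bitterlich and
Otto~\cite{ABO} reworked this induction in order to construct finite
$F$-inverse covers, and apply it further in~\cite{ABO2}. These are the closest
predecessors of our argument, and the simplest routes to such groupoids that
we know of.

\medskip
We dispense with the induction. Definition~\ref{Kdef} presents one finite
group $K$, which depends only on $N$ and on a set of generators and makes no
reference to a graph. Its relations give an immediate test for actions of $K$
(Lemma~\ref{test}). A chain of cosets passes the test, and this excludes short
coset cycles (Lemma~\ref{cycle}). So do two copies of a subgroup $K[\alpha]$,
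between which the generators outside $\alpha$ may switch in any way we like
(Lemma~\ref{switch}). If the generators are the edges of a graph, the switches
can be set so as to record reachability by $\alpha$-walks. It follows that a
walk with value in $K[\alpha]$ can be replaced by an $\alpha$-walk
(Lemma~\ref{walk}). This is the step from groups to groupoids.

\medskip
Several ingredients are borrowed. Acting on a chain of cosets is Otto's
idea~\cite{JACM}. Lemma~\ref{walk}(a) states for $K$ the property that is
central in~\cite{ABO}. Counting how often a walk crosses a cut, modulo a prime,
is familiar from work on the Ribes--Zalesskii theorem, see~\cite{AS}; there a
relation in an extension of a group gives information about the group itself,
whereas here no extension is needed. Evaluating lifts of walks in a preliminary
covering follows~\cite{Amalg,ABO}, and Lemma~\ref{mono} is essentially due to
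Margolis and Meakin~\cite{MM}. The products in the final step are those
of~\cite{Amalg}. What we believe to be new is the presentation of $K$ with its
orbit test, and the proof of Lemma~\ref{walk}. Our groups are very large, and
we claim no gain in size.

\section{Patterns, realisations and products}

\paragraph*{Conventions.}
This section recalls the notions from~\cite{Amalg} that occur in the theorem.
Structures have a fixed finite relational signature. A partial isomorphism is
an isomorphism between induced substructures. Partial maps are compared as sets
of pairs, so that equal maps have equal domains, and $\circ$ is composition of
partial maps from right to left.

\subsection{Patterns and their symmetries}

An \emph{incidence pattern} $\I$ consists of finite sets $S$ of \emph{sites}
and $E$ of \emph{links}, source and target maps $\iota_1,\iota_2\colon E\to S$,
and an involution $e\mapsto e^{-1}$ of $E$ with $\iota_1(e^{-1})=\iota_2(e)$.
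Loops, parallel links and links with $e=e^{-1}$ are allowed. A \emph{walk} is a
sequence $w=e_1\cdots e_n$ of consecutive links. It has a source $\iota_1(w)$,
a target $\iota_2(w)$ and a reverse $w^{-1}$. The empty walk at $s$ is
$\lambda_s$. An \emph{$\alpha$-walk} is one that uses only links from $\alpha$.

\begin{definition}
A (finite) \emph{amalgamation pattern} $\HH$ over $\I$ consists of disjoint,
non-empty, finite structures $\str{A}_s$ for $s\in S$, and partial isomorphisms
$\rho_e$ from $\str{A}_{\iota_1(e)}$ to $\str{A}_{\iota_2(e)}$ for $e\in E$,
with $\rho_{e^{-1}}=\rho_e^{-1}$. Put $H=\bigcup_s A_s$,
$\rho_{e_1\cdots e_n}=\rho_{e_n}\circ\dots\circ\rho_{e_1}$ and
$\rho_{\lambda_s}=\id_{A_s}$. The pattern is
\begin{itemize}
\item[(i)] \emph{simple} if $\rho_w\subseteq\rho_e$ whenever the walk $w$ has
the same source and target as the link $e$;
\item[(ii)] \emph{strongly coherent} if for all walks $v,v'$ from $s$ to $t$
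there is a walk $w$ from $s$ to $t$ with $\rho_v\cup\rho_{v'}\subseteq\rho_w$.
\end{itemize}
\end{definition}

A \emph{symmetry} $\tau$ of $\I$ permutes $S$ and $E$ and commutes with
$\iota_1$, $\iota_2$ and reversal. A \emph{symmetry} of $\HH$ also permutes $H$,
by isomorphisms $\str{A}_s\to\str{A}_{\tau s}$, so that
$\rho_{\tau e}=\tau\circ\rho_e\circ\tau^{-1}$.

\subsection{Coverings and realisations}

\begin{definition}
A \emph{covering} $p\colon\HH'\to\HH$ maps the sites, links and elements of
$\HH'$ onto those of $\HH$. It commutes with $\iota_1$, $\iota_2$ and reversal,
restricts to isomorphisms $\str{A}'_{s}\to\str{A}_{p(s)}$, and carries $\rho'_e$
to $\rho_{p(e)}$. Moreover, every link with source $p(s)$ is the image of a link
with source $s$.

A symmetry $\tau'$ of $\HH'$ \emph{lies over} the symmetry $\tau$ of $\HH$ if
$p\circ\tau'=\tau\circ p$. The covering is \emph{fully symmetric} if some
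symmetry lies over each $\tau$, and those over the identity are transitive on
$p^{-1}(s)$ for every $s\in S$.
\end{definition}

\begin{definition}\label{realdef}
An \emph{$s$-chart} of a structure $\str{A}$ is an isomorphism from an induced
substructure $\str{A}\restr u$ onto $\str{A}_s$. A \emph{realisation} of $\HH$
is a structure $\str{A}$ with a set of charts, its \emph{atlas}. For each $s$
the set $U_s$ of domains of $s$-charts must be non-empty, each element and each
tuple in a relation must lie within the domain of a chart, and
\begin{itemize}
\item[(i)] for each $s$-chart $\pi$ and each link $e$ from $s$ to $t$ there is
a $t$-chart $\pi'$ with $\pi'\circ\pi^{-1}=\rho_e$;
\item[(ii)] if the domains of the charts $\pi,\pi'$ meet, then
$\pi'\circ\pi^{-1}=\rho_w$ for some walk~$w$.
\end{itemize}
An automorphism $\bar\tau$ of $\str{A}$ \emph{lies over} the symmetry $\tau$ of
$\HH$ if $\pi\mapsto\tau\circ\pi\circ\bar\tau^{-1}$ permutes the atlas. The
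realisation is \emph{fully symmetric} if some automorphism lies over each
$\tau$, and those over the identity are transitive on every $U_s$.
\end{definition}

By repeated use of (i), for each $s$-chart $\pi$ and each walk $w$ from $s$ to
$t$ there is a $t$-chart $\pi'$ with
\begin{equation}\label{follow}
\pi'\circ\pi^{-1}\supseteq\rho_w .
\end{equation}

\begin{remark}
In~\cite{Amalg} charts are written $\pi_{u,s}$, as if each $u\in U_s$ carried
just one $s$-chart. This cannot always be required. If some $\rho_w$ is a
non-trivial permutation of all of $A_s$, then by~\eqref{follow} every
realisation has two $s$-charts with the same domain. In every other case our
realisation does have just one $s$-chart on each $u\in U_s$, as recorded in
Theorem~\ref{main}.
\end{remark}

\subsection{Groupoids and products}

A \emph{groupoid} $\G$ \emph{over} $\I$ is a groupoid with object set $S$ and
set of arrows $G$, composed from left to right, together with a surjection
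$w\mapsto w^\G$ from walks to arrows that respects source, target, products and
inverses. Its units are $1_s=\lambda_s^\G$. For $g\in G$ and
$\alpha=\alpha^{-1}\subseteq E$, the \emph{coset} $g\G[\alpha]$ is the set of
all $gw^\G$ with $w$ an $\alpha$-walk from $\iota_2(g)$.

\begin{definition}
A \emph{coset cycle} of length $n\geq2$ is a family $(g_i,\alpha_i)_{i\in\Z_n}$
with
\[
g_{i+1}\in g_i\G[\alpha_i]
\quad\text{and}\quad
g_i\G[\alpha_{i-1}\cap\alpha_i]\cap g_{i+1}\G[\alpha_i\cap\alpha_{i+1}]
=\emptyset
\]
for all $i$. If there is none of length at most $N$, then $\G$ is
\emph{$N$-acyclic}.
\end{definition}

\begin{definition}\label{proddef}
The \emph{direct product} $\HH\otimes\G$ is the following amalgamation pattern.
Its sites are the $g\in G$, with structures $\str{A}_{\iota_2(g)}\times\{g\}$.
For $\iota_1(e)=\iota_2(g)$ it has a link $(g,e)$ from $g$ to $ge^\G$, with
reverse $(ge^\G,e^{-1})$ and partial isomorphism
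$(a,g)\mapsto(\rho_e(a),ge^\G)$.

Let $\approx$ be the equivalence relation generated by these partial
isomorphisms, and $\langle a,g\rangle$ the class of $(a,g)$. The \emph{reduced
product} $\HH\otimes\G/{\approx}$ is the set of classes, with the images of the
relations of $\HH\otimes\G$. It is \emph{well defined} if each map
$a\mapsto\langle a,g\rangle$ is an isomorphism from $\str{A}_{\iota_2(g)}$ onto
the substructure induced on its image $u[g]$. Its atlas then consists of the
inverses $\pi_g$ of these maps.
\end{definition}

\section{Towards acyclicity: one finite group}\label{groupsec}

Fix $N\geq2$ and a finite alphabet $X$.

\subsection{A presentation and a test for actions}

For $\gamma\subseteq X$, a \emph{$\gamma$-set} is a set $Z$ with a map
$z\mapsto zx$ for each $x\in\gamma$, such that $zxx=z$. Words in $\gamma^*$ then
act on $Z$ from the right. Every $X$-set splits into \emph{$\gamma$-orbits},
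which are $\gamma$-sets. Define increasing sequences by
\[
b_0=1,\qquad n_k=Nb_{k-1},\qquad b_k=(n_k!)^{(n_k!)^k}\qquad(k\geq1).
\]

\begin{definition}\label{Kdef}
For $\emptyset\neq\gamma\subseteq X$ let $R_\gamma$ consist of the words in
$\gamma^*$ that act as the identity on every $\gamma$-set of size at most
$n_{|\gamma|}$. Put
\[
K=\bigl\langle\, X \bigm| r=1\text{ for all }r\in\textstyle\bigcup_\gamma R_\gamma
\,\bigr\rangle .
\]
Write $[w]$ for the value of the word $w$ in $K$, and
$K[\gamma]=\{[w]\colon w\in\gamma^*\}$.
\end{definition}

Since $xx$ is a relator, the reversed word $w^{-1}$ has value $[w]^{-1}$, and
$K[\gamma]$ is a subgroup. Every permutation of $X$ preserves the set of
relators and so induces an automorphism of $K$. Furthermore
\begin{equation}\label{bound}
|K[\gamma]|\leq b_{|\gamma|},
\end{equation}
so that $K$ is finite. Indeed, let $|\gamma|=k\geq1$. There are at most
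$(n_k!)^k$ ways to make $\{1,\dots,n_k\}$ a $\gamma$-set, and smaller
$\gamma$-sets can be padded with fixed points. If $v,w\in\gamma^*$ induce the
same permutation on each of these, then $vw^{-1}\in R_\gamma$ and $[v]=[w]$.

\begin{lemma}\label{test}
Let $Z$ be an $X$-set. Suppose that for each non-empty $\gamma\subseteq X$ every
$\gamma$-orbit is
\begin{itemize}
\item[--] \emph{regular}: isomorphic to $K[\gamma]$ under right multiplication, or
\item[--] \emph{small}: of size at most $Nb_{|\gamma|-1}$.
\end{itemize}
Then $K$ acts on $Z$, that is, words with the same value act alike.
\end{lemma}

\begin{proof}
A word in $R_\gamma$ acts trivially on regular orbits because its value is~$1$,
and on small orbits by the definition of $R_\gamma$.
\end{proof}

\begin{lemma}\label{switch}
Let $\alpha\subseteq X$, and for each $x\in X\setminus\alpha$ let
$f_x\colon K[\alpha]\to\Z_2$ be any function. Then $K$ acts on
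$K[\alpha]\times\Z_2$ by
\[
(h,i)\,x=
\begin{cases}
(h[x],\,i)&\text{if }x\in\alpha,\\
(h,\,i+f_x(h))&\text{if }x\notin\alpha.
\end{cases}
\]
\end{lemma}

\begin{proof}
These maps define an $X$-set. If $\gamma\subseteq\alpha$, the $\gamma$-orbits
are regular. Otherwise $|\gamma\cap\alpha|<|\gamma|$, and the $\gamma$-orbit of
$(h,i)$ lies in $hK[\gamma\cap\alpha]\times\Z_2$. It is small by~\eqref{bound}.
\end{proof}

\begin{corollary}\label{meet}
$K[\alpha]\cap K[\beta]=K[\alpha\cap\beta]$ for all $\alpha,\beta\subseteq X$.
\end{corollary}

\begin{proof}
Take all $f_x=0$. An element $h\in K[\alpha]$ sends $(1,0)$ to $(h,0)$, and an
element of $K[\beta]$ sends it into $K[\alpha\cap\beta]\times\{0\}$.
\end{proof}

\subsection{Cycles of cosets}

\begin{lemma}\label{cycle}
Let $2\leq n\leq N$ and $h_1\cdots h_n=1$ with $h_i\in K[\alpha_i]$. Then, with
indices of the $\alpha_i$ read modulo $n$,
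\[
h_i\in K[\alpha_{i-1}\cap\alpha_i]\,K[\alpha_i\cap\alpha_{i+1}]
\quad\text{for some }i.
\]
\end{lemma}

\begin{proof}
Suppose not. For $0\leq i\leq n$ put $g_i=h_1\cdots h_i$ and
$D_i=g_iK[\alpha_i\cap\alpha_{i+1}]$. For $1\leq i\leq n$ the coset
$C_i=g_{i-1}K[\alpha_i]=g_iK[\alpha_i]$ contains $D_{i-1}$ and $D_i$, and our
assumption says that these two are disjoint.

Take separate copies $Z_1,\dots,Z_n$ of $C_1,\dots,C_n$, and for $1\leq i<n$
glue $Z_i$ to $Z_{i+1}$ along $D_i$. In the resulting chain $Z$ only consecutive
pieces meet, since $D_{i-1}\cap D_i=\emptyset$. Let a letter $x$ act by right
multiplication on each $Z_i$ with $x\in\alpha_i$, and let it fix the points that
lie in no such piece. This makes $Z$ an $X$-set, because $D_i[x]=D_i$ for
$x\in\alpha_i\cap\alpha_{i+1}$.

We apply Lemma~\ref{test}. Given $\gamma$, call the left cosets of
$K[\gamma\cap\alpha_i]$ in $Z_i$ the \emph{blocks} of $Z_i$. Two points are in
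the same $\gamma$-orbit exactly if a sequence of overlapping blocks connects
them. By Corollary~\ref{meet}, a block of $Z_i$ meets $D_i$, if at all, in one
coset of $K[\gamma\cap\alpha_i\cap\alpha_{i+1}]$. So it meets at most one block
of $Z_{i+1}$, and likewise at most one of $Z_{i-1}$. An orbit is therefore a
union of at most $n$ blocks, no two from the same piece. If one of them comes
from a piece with $\gamma\subseteq\alpha_i$, then that block is invariant under
$\gamma$, so it is the whole orbit and is regular. Otherwise each of them has at
most $b_{|\gamma|-1}$ points, and the orbit is small.

Thus $K$ acts on $Z$. The element $h_i$ moves $g_{i-1}\in Z_i$ to $g_i\in Z_i$,
which for $i<n$ is glued to $g_i\in Z_{i+1}$. So $h_1\cdots h_n=1$ moves the
point $g_0\in Z_1$ into $Z_n$. But $g_0\in D_0$, hence $g_0\notin D_1$, and this
point lies in no piece other than $Z_1$. This is a contradiction.
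\end{proof}

\subsection{From words to walks}

Now let $X$ be the edge set of an undirected multigraph $\Gamma$ without loops.
A walk in $\Gamma$ spells a word over $X$ and so has a value in $K$. Call two
walks \emph{equivalent} if they have the same first vertex, the same last vertex
and the same value.

\begin{lemma}\label{walk}
Let $w$ be a walk in $\Gamma$ and $\alpha,\beta\subseteq X$.
\begin{itemize}
\item[(a)] If $[w]\in K[\alpha]$, then $w$ is equivalent to an $\alpha$-walk.
\item[(b)] If $[w]\in K[\alpha]K[\beta]$, then $w$ is equivalent to a walk
$uv$, where $u$ is an $\alpha$-walk and $v$ a $\beta$-walk.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ run from $s$ to $t$. For $h\in K[\alpha]$ and a vertex $p$, put
$\chi(h,p)=0$ if some $\alpha$-walk from $s$ to $p$ has value $h$, and
$\chi(h,p)=1$ otherwise. Use the action of Lemma~\ref{switch} with
\[
f_x(h)=\chi(h,p)+\chi(h,p')\qquad
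\text{for an edge $x\notin\alpha$ with ends $p,p'$.}
\]
Every edge $x$ with ends $p,p'$ sends a point of the form $(h,\chi(h,p))$ to one
of the form $(h',\chi(h',p'))$. For $x\notin\alpha$ this is the choice of $f_x$.
For $x\in\alpha$ we have $\chi(h[x],p')=\chi(h,p)$, since $\alpha$-walks can be
prolonged across $x$ in either direction. As $\chi(1,s)=0$, we conclude that
\begin{equation}\label{bit}
(1,0)\,w=(h,\chi(h,t))\quad\text{for some }h\in K[\alpha].
\end{equation}
We now compute the same point from another word of value $[w]$.

(a) A word over $\alpha$ gives $([w],0)$. Hence $\chi([w],t)=0$, which is the
claim.

(b) Let $[w]=gg'$ with $g\in K[\alpha]$ and $g'\in K[\beta]$, and put
$C=gK[\alpha\cap\beta]$. An $\alpha$-word for $g$ takes $(1,0)$ to $(g,0)$.
While we go on to read a $\beta$-word for $g'$, the first coordinate stays
in~$C$. Suppose that no $\alpha$-walk from $s$ has its value in $C$. Then
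$\chi(h,p)=1$ for all $h\in C$ and all $p$, so every $f_x$ vanishes on $C$.
Therefore $(1,0)w=(h,0)$ with $h\in C$, contrary to~\eqref{bit}. So there is an
$\alpha$-walk $u$ from $s$ with $[u]\in C$. The walk $u^{-1}w$ has its value in
$K[\alpha\cap\beta]\,g'\subseteq K[\beta]$. By~(a) it is equivalent to a
$\beta$-walk $v$, and then $w$ is equivalent to $uv$.
\end{proof}

Lemmas~\ref{cycle} and~\ref{walk}(b) together give the following.

\begin{corollary}\label{shortcut}
Let $w_1\cdots w_n$ be a walk in $\Gamma$ of value $1$, where $2\leq n\leq N$
and $w_i$ is an $\alpha_i$-walk. Then some $w_i$ is equivalent to an
$(\alpha_{i-1}\cap\alpha_i)$-walk followed by an
$(\alpha_i\cap\alpha_{i+1})$-walk, with indices modulo $n$.
\end{corollary}

\section{Realisations from lifted walks}

Fix a finite amalgamation pattern $\HH$ over $\I$, and $N\geq2$.

\subsection{The groupoid}

\paragraph*{A preliminary covering.}
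Regard $H$ as a subset of $\{1,\dots,m\}$ with $m\geq2$, and let $\Sym(m)$ act
from the right. Let $\Theta$ be the set of all maps $\theta\colon E\to\Sym(m)$
with $\theta(e^{-1})=\theta(e)^{-1}$. In the finite group $Q=\Sym(m)^\Theta$ put
$e^Q=(\theta(e))_{\theta\in\Theta}$, and extend this multiplicatively to walks.
Then:
\begin{itemize}
\item[(Q1)] $e^Q\neq1$ for every link $e$;
\item[(Q2)] $w^Q=1$ implies $\rho_w\subseteq\id_H$;
\item[(Q3)] each symmetry $\tau$ of $\I$ induces an automorphism of $Q$ with
$e^Q\mapsto(\tau e)^Q$.
\end{itemize}
For (Q1), let $\theta$ send all links to one transposition. For (Q2), choose
$\theta$ with $\theta(e)\supseteq\rho_e$ for all $e$. To do so, treat one link
from each pair $\{e,e^{-1}\}$; if $e=e^{-1}$, then $\rho_e$ is an involution of
its domain and we extend it by the identity. For (Q3), permute the coordinates
by $(\tau q)_\theta=q_{\theta\circ\tau}$.

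Let $\Gamma$ have vertex set $S\times Q$ and, for $q\in Q$ and $e\in E$, an arc
$(q,e)$ from $(\iota_1(e),q)$ to $(\iota_2(e),qe^Q)$. We regard $(q,e)$ and
$(qe^Q,e^{-1})$ as the two directions of one edge, which lies \emph{above} $e$
and $e^{-1}$. By (Q1) there are no loops. A walk $w$ in $\I$ has a unique
\emph{lift} $\hat w$ from each vertex $(\iota_1(w),q)$, and every walk in
$\Gamma$ is the lift of a unique walk in $\I$. Let $X$ be the edge set of
$\Gamma$ and $K$ the group of Section~\ref{groupsec}. Automorphisms of $\Gamma$
permute $X$, and therefore preserve equivalence of walks.

\begin{definition}
For walks $v,w$ in $\I$ with the same source, put $v\sim w$ if their lifts from
a common vertex of $\Gamma$ are equivalent. Let $w^\G$ be the $\sim$-class of
$w$ and $G$ the set of these classes.
\end{definition}

The choice of the common vertex does not matter, because $Q$ acts on $\Gamma$
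by left multiplication, transitively on each set $\{s\}\times Q$, and takes
lifts of $w$ to lifts of~$w$.

\begin{proposition}\label{groupoid}
Under concatenation the classes form a finite $N$-acyclic groupoid $\G$ over
$\I$. Every symmetry $\tau$ of $\I$ induces an automorphism
$w^\G\mapsto(\tau w)^\G$ of $\G$.
\end{proposition}

\begin{proof}
As lifts may start at any vertex above the source, $\sim$ is compatible with
concatenation. Also $ww^{-1}\sim\lambda_{\iota_1(w)}$. So $\G$ is a groupoid
over $\I$, and it is finite since $\Gamma$ and $K$ are. By (Q3), a symmetry
$\tau$ induces an automorphism $(q,e)\mapsto(\tau q,\tau e)$ of $\Gamma$ that
takes lifts of $w$ to lifts of $\tau w$. Hence $\tau$ preserves $\sim$.

Suppose that $(g_i,\alpha_i)_{i\in\Z_n}$ is a coset cycle with $n\leq N$. Choose
$\alpha_i$-walks $w_i$ with $g_{i+1}=g_iw_i^\G$. Then $w_1\cdots w_n$ represents
a unit, so its lifts have value~$1$. Apply Corollary~\ref{shortcut} to a lift
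and to the sets of edges above the $\alpha_i$, and project back to $\I$. For
some $i$ we get $w_i\sim uv$, with an $(\alpha_{i-1}\cap\alpha_i)$-walk $u$ and
an $(\alpha_i\cap\alpha_{i+1})$-walk $v$. Then $g_iu^\G=g_{i+1}(v^{-1})^\G$ lies
in both of the cosets that were to be disjoint.
\end{proof}

\subsection{Greatest overlaps}

\begin{lemma}\label{mono}
Let $\hat v,\hat w$ be lifts of $v,w$ from a common vertex, and suppose that
every edge of $\hat v$ occurs in $\hat w$. Then
$\dom(\rho_w)\subseteq\dom(\rho_v)$. If the two lifts also end in the same
vertex, then $\rho_w\subseteq\rho_v$.
\end{lemma}

\begin{proof}
Let $a\in\dom(\rho_w)$. For each prefix $w'$ of $w$, label the vertex where its
lift ends by $\rho_{w'}(a)$. Two prefixes that lead to the same vertex differ by
a walk of value $1$ in $Q$, so by (Q2) they give the same label. For each arc
$(q,e)$ of $\hat w$, the map $\rho_e$ sends the label of its source to the label
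of its target. The same holds for the reverse arc, as
$\rho_{e^{-1}}=\rho_e^{-1}$. Following $\hat v$, we find that $\rho_v(a)$ is
defined and is the label of the last vertex of $\hat v$.
\end{proof}

\begin{proposition}\label{greatest}
For each $g\in G$ the set $\{\rho_w\colon w^\G=g\}$ has a greatest element
$\rho_g$ under inclusion. Moreover $\rho_{1_s}=\id_{A_s}$ and
$\rho_{e^\G}=\rho_e$.
\end{proposition}

\begin{proof}
Lift all walks that represent $g$ from one vertex. Choose such a walk $v$ for
which the edge set $\alpha$ of $\hat v$ has least size. Let $w$ be any other,
with edge set $\beta$. Then $[\hat v]=[\hat w]\in K[\alpha\cap\beta]$ by
Corollary~\ref{meet}, so $\hat v$ is equivalent to an $(\alpha\cap\beta)$-walk
by Lemma~\ref{walk}(a). Minimality gives $\alpha\subseteq\beta$, and
Lemma~\ref{mono} gives $\rho_w\subseteq\rho_v$.

For $g=1_s$ we can take $v=\lambda_s$. For $g=e^\G$ we can take $v=e$, since by
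(Q1) the lifts are not closed and need at least one edge.
\end{proof}

\subsection{The reduced product}

We can now prove the main theorem of~\cite{Amalg}.

\begin{theorem}[Otto]\label{main}
For every finite amalgamation pattern $\HH$ over $\I$ and every $N\geq2$ there
is a finite $N$-acyclic groupoid $\G$ over $\I$ such that
\begin{itemize}
\item[(a)] $\HH\otimes\G$ is a simple, strongly coherent and fully symmetric
covering of $\HH$;
\item[(b)] $\HH\otimes\G/{\approx}$ is well defined and is a finite, fully
symmetric realisation of~$\HH$.
\end{itemize}
Each $u\in U_s$ carries exactly one $s$-chart, unless some $\rho_w$ is a
non-trivial permutation of $A_s$.
\end{theorem}

\begin{proof}
Take $\G$ from Proposition~\ref{groupoid}.

\medskip\noindent\emph{The covering.}
The maps $g\mapsto\iota_2(g)$, $(g,e)\mapsto e$ and $(a,g)\mapsto a$ form a
covering by Definition~\ref{proddef}. The walks from $g$ to $h$ in the direct
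product correspond to the walks $w$ in $\I$ with $gw^\G=h$, and induce the maps
$(a,g)\mapsto(\rho_w(a),h)$. If there are any, then by
Proposition~\ref{greatest} one of these maps extends all the others, and for
$h=ge^\G$ the map of the link $(g,e)$ does so. This is strong coherence and
simplicity.

\medskip\noindent\emph{The realisation.}
The same description shows that
\begin{equation}\label{classes}
\langle a,g\rangle=\langle b,h\rangle
\quad\Longleftrightarrow\quad
\iota_1(g)=\iota_1(h)\ \text{ and }\ b=\rho_{g^{-1}h}(a).
\end{equation}
As $\rho_{1_s}=\id_{A_s}$, each map $b\mapsto\langle b,h\rangle$ is injective.
It preserves relations by definition. Conversely, suppose that it takes the
tuple $\mathbf b$ into a relation $R$ of the reduced product. Then the image of
$\mathbf b$ is also the image of a tuple $\mathbf a$ in $R$ at some site $g$.
By~\eqref{classes} the one partial isomorphism $\rho_{g^{-1}h}$ maps $\mathbf a$
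to $\mathbf b$, so $\mathbf b$ is in $R$. Thus the reduced product is well
defined. It is finite, its charts cover all elements and all tuples in
relations, and $u[1_s]\in U_s$.

By~\eqref{classes}, $\pi_h\circ\pi_g^{-1}$ equals $\rho_{g^{-1}h}$ if
$\iota_1(g)=\iota_1(h)$, and is empty otherwise. This gives condition~(ii) of
Definition~\ref{realdef}, and with $h=ge^\G$ it gives condition~(i). If $\pi_g$
and $\pi_h$ are distinct $s$-charts with the same domain, then
$\pi_h\circ\pi_g^{-1}$ is a non-trivial permutation of $A_s$ of the form
$\rho_w$. This proves the last sentence of the theorem.

\medskip\noindent\emph{Symmetries.}
Let $\tau$ be a symmetry of $\HH$ and $\mu$ a permutation of $G$ with
\[
\iota_2(\mu(h))=\tau(\iota_2(h)),\qquad \mu(he^\G)=\mu(h)\,(\tau e)^\G .
\]
Then $(a,h)\mapsto(\tau a,\mu(h))$ and $(h,e)\mapsto(\mu(h),\tau e)$ define a
symmetry of $\HH\otimes\G$ over $\tau$. It preserves $\approx$, and so induces
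an automorphism $\bar\tau$ of the reduced product with
$\tau\circ\pi_h\circ\bar\tau^{-1}=\pi_{\mu(h)}$. For every $\tau$,
Proposition~\ref{groupoid} provides such a~$\mu$.

For transitivity let $\tau$ be the identity, and let $g,g'\in G$ have the same
target, and sources $t,t'$. Put $k=g'g^{-1}$. Define $\mu(h)=kh$ if
$\iota_1(h)=t$, $\mu(h)=k^{-1}h$ if $\iota_1(h)=t'\neq t$, and $\mu(h)=h$
otherwise. This permutation satisfies the two equations above. It takes the site
$g$ to $g'$, and $\bar\tau$ takes $u[g]$ to $u[g']$.
\end{proof}

\subsection{Acyclicity and universality of the realisation}

The proof of the main theorem is complete. In~\cite[Section~4]{Amalg} it is
supplemented by two properties of the realisation, which we derive as well. Call
two distinct points of a hypergraph \emph{adjacent} if they share a hyperedge.
The hypergraph is \emph{$N$-acyclic} if every cycle of length $4,\dots,N$ in
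this graph has a chord and every clique of size at most $N$ lies in a hyperedge.

For part~(b) below, and only there, we quote a fact from~\cite{BFMY}. If a finite
hypergraph is $N$-acyclic for all $N$, then its maximal hyperedges can be listed
as $d_1,\dots,d_l$ so that for each $i>1$ there is $j<i$ with
$d_i\cap(d_1\cup\dots\cup d_{i-1})\subseteq d_j$.

\begin{proposition}
Let $N\geq3$, and let $\str{A}$ be the realisation constructed above.
\begin{itemize}
\item[(a)] The hypergraph of the domains $u[g]$ is $N$-acyclic.
\item[(b)] Every substructure of $\str{A}$ with at most $N$ elements has a
homomorphism into every realisation $\str{B}$ of $\HH$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $g=w^\G$ let $\hat g$ be the vertex $(\iota_2(w),w^Q)$ of $\Gamma$, which
depends only on $g$. For $\beta\subseteq X$, the \emph{$\beta$-component} of $g$
consists of all $gv^\G$ such that the lift of $v$ from $\hat g$ is a
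$\beta$-walk. The $\beta$-components partition $G$. By a \emph{component} we
mean a $\beta$-component for some $\beta$. We note three facts.

First, a non-empty intersection of two components is a component, by
Corollary~\ref{meet} and Lemma~\ref{walk}(a).

Second, let $(T_i)_{i\in\Z_n}$ be components, $3\leq n\leq N$, and let
$g_i\in T_i\cap T_{i+1}$. Then $T_{i-1}\cap T_i\cap T_{i+1}\neq\emptyset$ for
some $i$. Indeed, if $T_i$ is a $\beta_i$-component, pass from $g_{i-1}$ to
$g_i$ by a walk that lifts to a $\beta_i$-walk, and apply
Corollary~\ref{shortcut}. The element of $G$ at which the two new walks join
lies in all three sets.

Third, $T_c=\{h\colon c\in u[h]\}$ is a component for each $c=\langle a,g\rangle$.
It consists of the $gw^\G$ with $a\in\dom(\rho_w)$. Let $\beta$ be the set of
all edges on lifts of these walks from $\hat g$. A suitable finite product $z$
of the walks $ww^{-1}$ has $a\in\dom(\rho_z)$ and a lift from $\hat g$ that uses
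all of $\beta$. By Lemma~\ref{mono}, $a\in\dom(\rho_v)$ whenever $v$ lifts to a
$\beta$-walk from $\hat g$. So $T_c$ is the $\beta$-component of $g$.

Distinct points $c,c'$ are adjacent exactly if $T_c$ meets $T_{c'}$. So the
second fact provides the chords. For cliques it suffices that finitely many
pairwise intersecting components have a common element. This follows by
induction on their number. Replace two of them by their intersection, which is a
component by the first fact and meets each of the others by the second.

(b) We argue as in~\cite{Amalg}. Let $C\subseteq A$ with $|C|\leq N$. By~(a),
the maximal sets of the form $C\cap u[g]$ have a listing $d_i=C\cap u[g_i]$ as
above. Choose $\iota_2(g_i)$-charts $\pi'_i$ of $\str{B}$ one after another, so
that
\[
\pi'_i\circ(\pi'_j)^{-1}\supseteq\pi_{g_i}\circ\pi_{g_j}^{-1}
\]
for the index $j<i$ that belongs to $i$. This is possible by~\eqref{follow},
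since the right side is empty or of the form $\rho_w$. The embeddings
$\varphi_i=(\pi'_i)^{-1}\circ\pi_{g_i}$ and $\varphi_j$ then agree on
$d_i\cap d_j$. By induction the restrictions $\varphi_i\restr d_i$ combine to a
map on $C$. It is a homomorphism, because every tuple in a relation of
$\str{A}\restr C$ lies within some $d_i$.
\end{proof}

\section{An application}

Hypergraph coverings and extensions of partial automorphisms are obtained from
realisations in~\cite[Section~5]{Amalg}, and we have nothing to add to those
deductions. Our argument does shorten the solution of the $F$-inverse cover
problem of Henckell and Rhodes, whose connection with acyclic groupoids was
found by Bitterlich~\cite{Bitterlich}. An inverse monoid is \emph{$F$-inverse}
if each class of its least group congruence has a greatest element in the
natural order. A \emph{cover} of $M$ is an inverse monoid with a homomorphism
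onto $M$ that is injective on idempotents.

\begin{corollary}[Auinger--Bitterlich--Otto~\cite{ABO}]
Every finite inverse monoid $M$ has a finite $F$-inverse cover.
\end{corollary}

\begin{proof}
By the Wagner--Preston theorem~\cite{Lawson}, $M$ is a monoid of partial
bijections of a finite non-empty set. View it as a pattern with one site and one
link for each element of $M$, reversal being inversion. Then $\G$ is a finite
group. As in~\cite{ABO}, form the inverse submonoid
$F=\{(w^\G,\rho_w)\colon w\text{ a walk}\}$ of $G\times M$. Its idempotents have
first coordinate $1$, so $F$ covers $M$. By Proposition~\ref{greatest} each fibre
of $F\to G$ has a greatest element. Every group congruence identifies comparable
elements, so these fibres are the classes of the least group congruence.
\end{proof}

\end{document}
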